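\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm} \parskip1pt
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R} \def\Z{\mathbb Z} \def\Q{\mathbb Q} \def\Gm{\mathbb G_m}
\def\tr{{\sf t}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Two-step and three-step nilpotent Lie groups with prescribed
automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $G$ be a simply connected nilpotent Lie group, and let ${\cal A}(G)$
be the group of linear transformations that $\Aut(G)$ induces on
$V=G/[G,G]$. Which groups arise in this way when $G$ is 2-step nilpotent?
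Such a group is algebraic and contains the group $Z$ of nonzero scalars.
Dani \cite[Theorem~2.1]{D} found an example, with $\dim V=5$, in which
${\cal A}(G)$ is $Z\times PSL(2,\R)$ up to finite index, and concluded that
$\Aut(G)$ need not have a dense orbit on $G$. For a generic $G$ one has
${\cal A}(G)=Z$, outside an explicit list of values of $\dim V$ and
$\dim\,[G,G]$. This follows from the work of Elashvili and A.\,M.~Popov on
generic stabilizers; see \cite[\S\,2]{Dem}.

In this paper we answer the question, and determine also how ${\cal A}(G)$
can act on $U=[G,G]$. It is known that the kernel of this action is the
unitary group of an algebra with involution. We show that for $\dim U\geq 3$
this condition, suitably formulated, and the presence of the scalars are the
{\it only} restrictions; see Theorem~\ref{thm}. In particular
$PSL(2,\R)$ in Dani's theorem can be replaced by an arbitrary real linear
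algebraic group $H$, not necessarily connected or reductive, and the action
of $H$ on the center of $G$ can be any representation of dimension at least
3 that is faithful modulo scalars; see Corollary~\ref{cor:H}. The bound 3 is
optimal. It follows also that every algebraic subgroup of $GL(U)$ containing
the scalars is the group induced on the center of some 2-step nilpotent Lie
group; see Corollary~\ref{cor:center}. The results hold for Lie algebras over
any field of characteristic zero. Our groups have large dimension, and we do
not improve on the dimensions of the examples in \cite{D}.

The closest earlier realization theorem is that of Bryant and Groves
\cite{BG}, modelled on a theorem of Bryant and Kov\'acs \cite{BK} for
$p$-groups. It realizes any algebraic subgroup of $GL(V)$, $\dim V\geq 2$, as
the group induced on the abelianization of a nilpotent Lie algebra, the
number of steps depending on the subgroup. With two steps the action on $V$
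cannot be prescribed (see Remark~\ref{rem:opt}), which is why we turn to the
center. Gordeev and V.\,L.~Popov \cite{GP} showed that all linear algebraic
groups are automorphism groups of nonassociative algebras; see also
\cite{Mi}. For realization theorems concerning abstract groups of class two,
see \cite{HL} and \cite{DG}.

With a third step the scalars can be removed as well. For every $H$ we
construct a 3-step simply connected nilpotent Lie group $N$ with
${\cal A}(N)\cong H$, whose automorphism group is generated by $H$ and the
inner and shear automorphisms; see $\S\,$\ref{3step}. Thus, if the group is
prescribed up to isomorphism, three steps always suffice in the theorem of
Bryant and Groves, while two do not. The case of trivial $H$ is treated in
\cite[\S\,4]{D}. The last two sections give applications to groups that are
not simply connected and to compact nilmanifolds.

\section{Lie algebras and alternating maps}\label{Lie}

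Let $k$ be a field of characteristic zero. Vector spaces and modules are
finite-dimensional unless they are spaces of functions, and algebraic groups
are linear. All of these, and the maps between them, are defined over $k$
unless otherwise stated. Assertions about elements of algebraic groups refer
to points over an algebraic closure $\bar k$. Recall that in characteristic
zero a bijective homomorphism of algebraic groups is an isomorphism.

Let $\beta:V\times V\to U$ be an alternating bilinear map whose values span
$U\neq 0$. The formula $[v+u,v'+u']=\beta(v,v')$ makes ${\cal G}=V\oplus U$
a 2-step nilpotent Lie algebra, and all such algebras are obtained in this
way. We call $\beta$ {\it nondegenerate} if $\beta(v,V)\neq 0$ for all
$v\neq 0$; this means that $U$ is the center of $\cal G$. Let $A(\beta)$ be
the algebraic group of those $x\in GL(V)$ for which there is
$\rho_\beta(x)\in GL(U)$ with
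$$\beta(xv,xw)=\rho_\beta(x)\,\beta(v,w)\quad\hbox{for all } v,w\in V.$$
Let $z_\beta:\Gm\to A(\beta)$ be the inclusion of the scalars.

Following \cite{D}, we call an automorphism of a Lie algebra a {\it shear} if
it has the form $1+\psi$, where $\psi$ takes values in the center and
vanishes on the commutator subalgebra. We write $\Psi$ for the group of
shears. Suppose that $k=\R$, that $\beta$ is nondegenerate, and that $G$ is
the simply connected Lie group of $\cal G$. An element $x$ of $A(\beta)(\R)$
lifts to the automorphism $x\oplus\rho_\beta(x)$, and an automorphism trivial
on ${\cal G}/U$ is a shear. Therefore
\begin{equation}\label{eq:aut}
{\cal A}(G)=A(\beta)(\R),\qquad \Aut(G)={\cal A}(G)\ltimes\Psi,\qquad
\Psi=\Hom(V,U).
\end{equation}

By a {\it triple} $(A,z,\rho)$ on $U$ we mean an algebraic group $A$, a
homomorphism $z$ of $\Gm$ into the center of $A$, and a representation
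$\rho:A\to GL(U)$ such that $\rho(z(t))=t^2$ for all $t$. Put $K=\ker\rho$.
We call the triple {\it admissible} if there exist

\begin{itemize}
\item[(a)] a nonzero finite-dimensional associative algebra $B$ with
identity, and a linear involution $b\mapsto b^*$ of $B$ (so $b^{**}=b$ and
$(bc)^*=c^*b^*$);
\item[(b)] an algebraic action of $A$ on $B$ by automorphisms commuting
with $*$;
\item[(c)] an isomorphism $\iota$ of $K$ onto the unitary group
$\{b\mid b^*b=1\}$ such that $\iota(z(-1))=-1$ and
$\iota(a\kappa a^{-1})=a\cdot\iota(\kappa)$ for $a\in A$, $\kappa\in K$.
\end{itemize}

\noindent For example, if $z$ is injective and $K=\{z(\pm1)\}$, then the
triple is admissible, with $B=k$. The next proposition is the standard
description of an isometry group through its algebra of adjoints; see for
instance \cite{BW}.

\begin{proposition}\label{prop:nec}
For every $\beta$ as above the triple $(A(\beta),z_\beta,\rho_\beta)$ is
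admissible.
\end{proposition}

\noindent{\it Proof}: Let $B$ be the subalgebra of
$\End(V)\times\End(V)^{\rm op}$ formed by the pairs $(f,f')$ with
$\beta(fv,w)=\beta(v,f'w)$ for all $v,w$. As $\beta$ is alternating,
$(f,f')^*=(f',f)$ defines an involution of $B$. The group $A(\beta)$ acts on
$B$ by simultaneous conjugation, and $\iota(x)=(x,x^{-1})$ satisfies~(c).
\qed

\medskip
We say that an $A$-module has {\it weight} $w$ if $z(t)$ acts on it as $t^w$.
A module for $GL(U)$, or for a subgroup containing the scalars, has
{\it degree} $\delta$ if the scalar $t$ acts as $t^\delta$. Viewed as an
$A$-module through $\rho$, it then has weight $2\delta$.

\section{Four representations}\label{rep}

From now on $U$ is a vector space of dimension $m\geq 3$. In this section we
construct four representations of $GL(U)$, together with $U$-valued pairings
between them that have as few homomorphisms as possible. They depend only on
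$m$, and serve as building blocks for all our Lie algebras.

Put $E=U^*$. A {\it Kronecker module} is a pair $Y=(Y',Y'')$ of vector spaces
with a linear map $E\otimes Y'\to Y''$. Homomorphisms are pairs of linear
maps compatible with the structure maps, and a submodule is a pair of
subspaces $X=(X',X'')$ with $EX'\subset X''$. We call $Y$ {\it square} if
$\dim Y'=\dim Y''$. A square module is {\it semistable} if, over $\bar k$,
every submodule satisfies $\dim X'\leq\dim X''$. It is {\it stable} if
moreover $Y\neq0$ and the inequality is strict for $X\neq 0,Y$. A count of
dimensions shows that kernels, images and cokernels of homomorphisms between
semistable modules are semistable. So these modules form an abelian category,
whose simple objects over $\bar k$ are the stable modules; see \cite{K}. By
Schur's lemma the space of homomorphisms between two stable modules has
dimension 1 if they are isomorphic over $\bar k$, and is zero otherwise.
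Passing to annihilators one sees that the {\it transpose}
$((Y'')^*,(Y')^*)$ of a stable module is stable.

We call $Y$ {\it equivariant} if $SL(U)$ acts on $Y'$ and $Y''$ and the
structure map commutes with the actions. An isomorphism between stable
equivariant modules is automatically equivariant, since $SL(U)$ acts
trivially on the line of homomorphisms.

\begin{lemma}\label{lem:stable}
Let $Y\neq 0$ be a square equivariant module over $\bar k$ such that
$\dim X'<\dim X''$ for every $SL(U)$-invariant submodule $X\neq 0,Y$. Then
either $Y$ is stable, or it is equivariantly isomorphic to $S\otimes Q$,
where $S$ is a stable equivariant module with $\dim S'\geq2$ and $Q$ is a
nontrivial irreducible $SL(U)$-module.
\end{lemma}

\noindent{\it Proof}: The function $\epsilon(X)=\dim X'-\dim X''$ on
submodules satisfies
$\epsilon(X_1+X_2)+\epsilon(X_1\cap X_2)=\epsilon(X_1)+\epsilon(X_2)$. Hence
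there is a largest submodule at which $\epsilon$ attains its maximum. It is
invariant, so the maximum is $0$ and $Y$ is semistable. The sum of the stable
submodules of $Y$ is nonzero, square and invariant, and therefore equals $Y$.
Thus $Y$ is a direct sum of stable modules, and $\End(Y)$ is a product of
matrix algebras. The connected group $SL(U)$ acts on $\End(Y)$ by conjugation
and fixes its central idempotents. Their images are invariant square
submodules, so there is only one factor, say $\End(Y)=\End(Q)$.

As $SL(U)$ is simply connected, its action on $\End(Q)$ comes from a linear
action on $Q$. Then $S=\Hom_{\End(Q)}(Q,Y)$ is a stable equivariant module
and $Y\cong S\otimes Q$ equivariantly. An invariant subspace $Q_0$ of $Q$
gives an invariant square submodule $S\otimes Q_0$, so $Q$ is irreducible. If
$Q$ is trivial then $Y\cong S$ is stable. Finally $\dim S'\neq1$, because the
structure map of $S$ is nonzero and $E$ has no nonzero invariant linear form.
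\qed

\medskip
We shall use the fact that the tensor product of two nontrivial irreducible
$SL(U)$-modules $Q_1$, $Q_2$ is reducible. Indeed $\End(Q_1)$ and $\End(Q_2)$
both contain the trivial and the adjoint module, so the space of invariants
in $\End(Q_1\otimes Q_2)$ has dimension at least 2.

For a partition $\lambda$ with at most $m$ parts let $E_\lambda$ be the
corresponding Schur module of $E$. By Pieri's rule $E\otimes E_\lambda$ is the
direct sum, without repetitions, of the $E_\mu$ with $\mu$ obtained by adding
a box to $\lambda$. For this, and for Weyl's dimension formula, see \cite{FH}.
The projections $E\otimes E_\lambda\to E_\mu$ may be taken to be defined
over~$k$.

\begin{proposition}\label{prop:four}
There exist stable modules $Y_1$, $Y_2$ over $k$ with the following
properties. Each $Y_i'$ and $Y_i''$ is a $GL(U)$-module having a degree, and
the structure maps are $GL(U)$-equivariant. The modules $Y_1$, $Y_2$ and their
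transposes are pairwise nonisomorphic over $\bar k$. The space of equivariant
maps $E\otimes Y_2'\to Y_2''$ has dimension less than $(\dim Y_2')^2$.
\end{proposition}

\noindent{\it Proof}: Suppose first that $m\geq4$. For $i=1,2$ put
$s=(m-2)i-1$, $\lambda=(s+i,s)$ and $\mu=(s+i,s+1)$. Let
$Y_i=(E_\lambda,E_\mu)$, with the projection as structure map. Weyl's formula
gives
$$\frac{\dim E_\mu}{\dim E_\lambda}
=\frac{i}{i+1}\,\prod_{j=3}^m\frac{s+j-1}{s+j-2}
=\frac{i}{i+1}\cdot\frac{s+m-1}{s+1}=1,$$
so $Y_i$ is square. Its only invariant submodule other than $0$ and $Y_i$ is
$(0,E_\mu)$. As $E_\lambda$ is irreducible, the second alternative of
Lemma~\ref{lem:stable} is excluded, and $Y_i$ is stable. The difference of
the first two coordinates of the highest weight is $i$ for $E_\lambda$, and
is $\mu_{m-1}-\mu_m=0$ for $E_\mu^*$. Hence $Y_1\not\cong Y_2$, and neither of
them is isomorphic to the transpose of $Y_1$ or of $Y_2$. It follows that the
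two transposes are not isomorphic either. The space in the last assertion has
dimension~1.

Now let $m=3$, and put
$$Y'=E_{(4,1,0)}\oplus E_{(3,2,0)}\oplus E_{(3,1,1)},\qquad
Y''=E_{(4,2,0)}\oplus E_{(4,1,1)}\oplus E_{(3,2,1)}.$$
The summands have dimensions $24,15,6$ and $27,10,8$, so both spaces have
dimension 45. Naming the summands by their dimensions, there are six Pieri
projections, forming a hexagon:
$$24\to 27,\quad 24\to 10,\quad 15\to27,\quad 15\to 8,\quad 6\to10,\quad
6\to 8.$$
For $t\in\Q^\times$ let $Y(t)$ be the module whose structure map is the sum of
these projections, the first one multiplied by $t$. An equivariant
isomorphism acts by a scalar on each summand, and so preserves the
alternating product of the six coefficients around the hexagon. Hence no two
of the $Y(t)$ are equivariantly isomorphic.

The hypothesis of Lemma~\ref{lem:stable} holds for $Y(t)$. Indeed
$24<27+10$, $15<27+8$ and $6<10+8$, while any two summands of $Y'$ generate
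all of $Y''$. Suppose that $Y(t)\cong S\otimes Q$ as in the second
alternative; then $\dim Q$ divides 45. If $S'$ had a trivial summand, $Q$
would be a summand of $Y'$. This forces $\dim Q=15$ and $\dim S'=3$, so $S'$
would be trivial and $Y'\cong Q^3$, which is false. Nor has $S''$ a trivial
summand, as none of $27,10,8$ divides 45. Each irreducible summand of $S'$ or
$S''$ thus accounts for at least two of the three summands of $Y'$ or $Y''$.
So $S'$ and $S''$ are irreducible, and by Pieri's rule they determine $S$ up
to equivariant isomorphism. There are only finitely many choices for $S'$,
$S''$ and $Q$, and hence $Y(t)$ is stable for all but finitely many $t$.

We take for $Y_1$, $Y_2$ two distinct stable members of this family. They are
not isomorphic to the transposes, since $Y'\not\cong(Y'')^*$. The space in
the last assertion has dimension~6. \qed

\medskip
We restate this in terms of pairings. Let $I=\{1,2,-1,-2\}$. For $i=1,2$ put
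$P_i=Y_i'$ and $P_{-i}=(Y_i'')^*$. View the structure map of $Y_i$ as a
bilinear map $y_i:P_i\times P_{-i}\to U$, and put $y_{-i}(q,p)=-y_i(p,q)$. If
$\delta_i$ denotes the degree of $P_i$, then $\delta_{-i}=1-\delta_i$.

For $i,j\in I$ let ${\cal B}_{ij}$ be the space of bilinear maps
$P_i\times P_{-j}\to U$. It is a $GL(U)$-module of degree $\delta_j-\delta_i$.
Put ${\cal E}_{ij}=\Hom(P_i,P_j)\oplus\Hom(P_{-j},P_{-i})$, and define an
equivariant map $\partial_{ij}:{\cal E}_{ij}\to{\cal B}_{ij}$ by
$$\partial_{ij}(\varphi,\varphi')(p,q)=y_j(\varphi p,q)-y_i(p,\varphi'q).$$
Its kernel is the space of homomorphisms between the Kronecker modules
$(P_i,P_{-i}^*)$ and $(P_j,P_{-j}^*)$ defined by $y_i$ and $y_j$. By
Proposition~\ref{prop:four},
\begin{equation}\label{eq:ker}
\ker\partial_{ij}=0\ \hbox{ for } i\neq j,\qquad \ker\partial_{ii}=k\,(1,1).
\end{equation}

Choose $GL(U)$-invariant complements $C_{ij}$ to the images of the
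$\partial_{ij}$ in ${\cal B}_{ij}$. Interchanging the two arguments gives an
isomorphism $\sigma:{\cal B}_{ij}\to{\cal B}_{-j,-i}$, and
$\sigma\partial_{ij}(\varphi,\varphi')=\partial_{-j,-i}(\varphi',\varphi)$.
We may therefore assume that $C_{-j,-i}=\sigma(C_{ij})$ for
$(i,j)=(1,2),(2,2),(1,-2)$; the six pairs of indices involved are distinct.
We have
$$\dim C_{ij}\geq(m-2)\dim P_i\,\dim P_j>0.$$
Together with the last assertion of Proposition~\ref{prop:four}, this shows
also that $GL(U)$ acts nontrivially on $C_{22}$.

\begin{lemma}\label{lem:power}
Every $GL(U)$-module $T$ of degree $1-2\delta_1$ embeds in
$C_{1,-2}\otimes C_{12}\otimes C_{22}^{\otimes(n-1)}$ for some $n\geq 2$.
\end{lemma}

\noindent{\it Proof}: The module $C=C_{1,-2}\otimes C_{12}$ is nonzero and has
the same degree as $T$, and $T$ embeds in $C\otimes(C^*\otimes T)$. So it
suffices to embed any $PGL(U)$-module in a positive tensor power of $C_{22}$.

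Let $R$ be a $PGL(U)$-module of dimension $r$ with nontrivial action. It is
faithful since the group is simple. Hence every irreducible module occurs in
some $R^{\otimes a}\otimes(R^*)^{\otimes b}$. As $\wedge^rR$ is trivial and
$R^*\cong\wedge^{r-1}R$, it occurs in $R^{\otimes i}$ for some $i\geq1$.

Now let $c=\dim C_{22}$. Then $C_{22}^{\otimes c}=k\oplus R$, where the action
on $R$ is nontrivial since $C_{22}$ has a nonzero weight for a maximal torus.
The $l$th tensor power of $k\oplus R$ contains $\binom{l}{i}$ copies of
$R^{\otimes i}$. So the multiplicity in it of each irreducible module tends to
infinity with $l$, and the lemma follows by complete reducibility. \qed

\section{A construction of alternating maps}\label{constr}

Let $W_1$, $W_2$ be vector spaces and put $W_{-i}=W_i^*$. We set
$$V=\bigoplus_{i\in I}P_i\otimes W_i.$$
The space of bilinear maps $V\times V\to U$ is then
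$${\cal B}=\bigoplus_{i,j}{\cal B}_{ij}\otimes\Hom(W_i,W_j),$$
where $c\otimes r$ sends the pair $(p\otimes w,\,q\otimes\xi)$ in
$(P_i\otimes W_i)\times(P_{-j}\otimes W_{-j})$ to
$\langle rw,\xi\rangle\,c(p,q)$. It contains the alternating map
$\beta_0=\sum_i y_i\otimes1$ and the subspace
${\cal C}=\bigoplus C_{ij}\otimes\Hom(W_i,W_j)$.

Suppose further that each $W_i$, $i\in I$, is graded by integers, which we
call {\it levels}. The spaces $\Hom(W_i,W_j)$, and with them $\cal B$ and
$\cal C$, are graded by the amount by which a map raises the level. Let
${\cal C}^+$ be the sum of the components of $\cal C$ of positive level. The
following lemma is an explicit form of Ringel's simplification for modules
with orthogonal composition factors \cite{Ri}; it may also be compared with
Luna's slice theorem \cite{Lu}.

\begin{lemma}\label{lem:slice}
Let $\gamma,\gamma'\in{\cal C}^+$ and $f,f'\in\End(V)$, all over $\bar k$,
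satisfy
$$(\beta_0+\gamma')(fv,w)=(\beta_0+\gamma)(v,f'w)\quad\hbox{for all } v,w.$$
Then there are $h_i\in\End(W_i)$, $i\in I$, such that $f$ acts on
$P_i\otimes W_i$ as $1\otimes h_i$ and $f'$ acts on $P_{-i}\otimes W_{-i}$ as
$1\otimes h_i^\tr$.
\end{lemma}

\noindent{\it Proof}: Identify $\Hom(W_{-j},W_{-i})$ with $\Hom(W_i,W_j)$ by
transposition. The space of all pairs $(f,f')$ becomes the graded space
${\cal E}=\bigoplus{\cal E}_{ij}\otimes\Hom(W_i,W_j)$. Define linear maps
$\partial,e:{\cal E}\to{\cal B}$ by
\begin{align*}
\partial(f,f')(v,w)&=\beta_0(fv,w)-\beta_0(v,f'w),\\
e(f,f')(v,w)&=\gamma(v,f'w)-\gamma'(fv,w).
\end{align*}
The hypothesis says that $\partial(f,f')=e(f,f')$. We have
$\partial=\bigoplus\partial_{ij}\otimes1$, so $\partial$ preserves levels, and
by (\ref{eq:ker}) its kernel consists of the pairs described in the
conclusion. Such pairs act only on the factors $W_i$, so
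$e(\ker\partial)\subset{\cal C}$. On the factors $\Hom(W_i,W_j)$ the map $e$
acts by composition, on the left or on the right, with maps of positive level.
Hence $e$ strictly raises levels.

Write $(f,f')=u+u'$, with $u\in\ker\partial$ and $u'$ in a graded complement
of $\ker\partial$. Let $\pi$ be the projection of $\cal B$ onto the image of
$\partial$ along $\cal C$; it preserves levels. Applying $\pi$ to the
hypothesis gives $\partial u'=\pi e(u')$. Suppose that $u'\neq0$, and let $l$
be the lowest level occurring in $u'$. Then $\partial u'$ has a nonzero
component of level $l$, while $\pi e(u')$ has none. This contradiction shows
that $u'=0$. \qed

\medskip
Let $F\neq0$ be a vector space, $T$ a $GL(U)$-module of degree $1-2\delta_1$,
and $\eta:F\otimes F\to T$ any linear map. We put
$$S(\eta)=\{(g,h)\in GL(U)\times GL(F)\mid
\eta\circ(h\otimes h)=g\circ\eta\}.$$
We shall convert $\eta$ into an alternating map with values in $U$, without
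changing this group. As in \cite{GP}, a truncated tensor algebra is used to
carry the tensor.

By Lemma~\ref{lem:power} we may assume that
$T=C_{1,-2}\otimes C_{12}\otimes C_{22}^{\otimes(n-1)}$, since enlarging $T$
does not change $S(\eta)$. Put
$$F_0=F,\qquad F_1=C_{12}^*\otimes F_0,\qquad
F_{l+1}=C_{22}^*\otimes F_l\quad(1\leq l<n),$$
and take $W_1=F_0$ and $W_2=F_1\oplus\dots\oplus F_n$. We give $F_l$ the level
$l$ and $F_l^*$ the level $2n+1-l$. Define three elements of ${\cal C}^+$:

\begin{itemize}
\item $\gamma_1\in C_{12}\otimes\Hom(W_1,W_2)=\Hom(C_{12}^*\otimes W_1,W_2)$
is the identity map onto $F_1$;
\item $\gamma_2\in C_{22}\otimes\End(W_2)=\Hom(C_{22}^*\otimes W_2,W_2)$ is the
identity map of $C_{22}^*\otimes F_l$ onto $F_{l+1}$ for $l<n$, and vanishes
on $C_{22}^*\otimes F_n$;
\item $\gamma_3\in C_{1,-2}\otimes\Hom(F_0,F_n^*)=\Hom(F\otimes F,T)$ is
$\eta$.
\end{itemize}

\noindent Interchanging the arguments of a bilinear map, which we again denote
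by $\sigma$, takes $c\otimes r$ to $\sigma(c)\otimes r^\tr$. By our choice of
the complements and the levels, the $\sigma\gamma_l$ also lie in ${\cal C}^+$.
We put
$$\gamma=\sum_{l=1}^3(\gamma_l-\sigma\gamma_l),\qquad\beta=\beta_0+\gamma.$$

\begin{proposition}\label{prop:encode}
The alternating map $\beta$ is nondegenerate and its values span $U$. There
is an isomorphism $S(\eta)\to A(\beta)$ under which $(g,h)$ acts on $U$ as
$g$, the element $(t^2,t^{1-2\delta_1})$ acts on $V$ as the scalar $t$, and
$P_1\otimes F$ is a direct summand of the $S(\eta)$-module $V$.
\end{proposition}

\noindent{\it Proof}: On $(P_1\otimes W_1)\times(P_{-1}\otimes W_{-1})$ the map
$\beta$ equals $y_1\otimes1$. Since $y_1$ is nonzero and equivariant, its
values span $U$. If $\beta(v,V)=0$ for some $v\neq0$, then an endomorphism $f$
with image $kv$ satisfies the hypothesis of Lemma~\ref{lem:slice} with
$\gamma'=\gamma$ and $f'=0$. The lemma gives $f=0$, a contradiction. So
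$\beta$ is nondegenerate.

For $(g,h_1,h_2)\in GL(U)\times GL(W_1)\times GL(W_2)$ put
$h_{-i}=(h_i^\tr)^{-1}$, and let $x(g,h_1,h_2)$ be the transformation of $V$
acting on $P_i\otimes W_i$ as $g\otimes h_i$. We claim that each
$x\in A(\beta)$ has this form, with $g=\rho_\beta(x)$. Let $g_V=x(g,1,1)$ and
$$\beta'(v,w)=g^{-1}\beta(g_Vv,g_Vw).$$
As $\beta_0$ is equivariant and ${\cal C}^+$ is $GL(U)$-invariant, we have
$\beta'=\beta_0+\gamma'$ with $\gamma'\in{\cal C}^+$. The map $f=g_V^{-1}x$
satisfies $\beta'(fv,fw)=\beta(v,w)$, that is,
$\beta'(fv,w)=\beta(v,f^{-1}w)$. Lemma~\ref{lem:slice}, with $f'=f^{-1}$,
proves the claim.

Now let $x=x(g,h_1,h_2)$ be arbitrary. The identity
$\beta_0(xv,xw)=g\beta_0(v,w)$ always holds. The six terms of $\gamma$ lie in
distinct summands of $\cal C$. Hence $\beta(xv,xw)=g\beta(v,w)$ holds if and
only if $(g,h_1,h_2)$ fixes each of the tensors $\gamma_1,\gamma_2,\gamma_3$.
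It fixes $\gamma_1$ if and only if $h_2$ agrees on $F_1$ with $g\otimes h_1$.
By induction on $l$, it fixes both $\gamma_1$ and $\gamma_2$ if and only if
$h_2$ acts on each
$$F_l=\big((C_{22}^*)^{\otimes(l-1)}\otimes C_{12}^*\big)\otimes F$$
as $g\otimes h_1$. When this is so, it fixes $\gamma_3$ if and only if
$(g,h_1)\in S(\eta)$.

We thus obtain a surjective homomorphism $S(\eta)\to A(\beta)$. It is
injective, because $x$ determines $g=\rho_\beta(x)$ and then $h_1$. The
summand $P_1\otimes W_1$ is $P_1\otimes F$. Finally let $g=t^2$ and
$h_1=t^{1-2\delta_1}$. As $C_{12}$ and $C_{22}$ have degrees
$\delta_2-\delta_1$ and $0$, we get $h_i=t^{1-2\delta_i}$ for all $i\in I$,
and so $x=t$. \qed

\section{2-step nilpotent Lie groups}\label{2step}

It remains to exhibit the group of an admissible triple $(A,z,\rho)$ in the
form $S(\eta)$. Let $K$, $B$ and $\iota$ be as in $\S\,$\ref{Lie}. We call an
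$A$-module {\it compatible} if it has a $B$-module structure for which each
$\kappa\in K$ acts as $\iota(\kappa)$. When $B=k$, every module of weight 1 is
compatible.

The linear span of $\iota(K)$ is a subalgebra defined over $k$, invariant
under $A$ and $*$, and it has the same unitary group as $B$. We replace $B$ by
this subalgebra; compatible modules remain compatible. Then $z(\Gm)$ acts
trivially on $B$, and $\kappa\in K$ acts as conjugation by $\iota(\kappa)$.

\begin{lemma}\label{lem:module}
Any compatible module $V_0$ of weight $1$, possibly zero, is a direct summand
of a compatible module $V_1$ of weight $1$ which has $B$ as a direct summand
over $B$ and carries a nondegenerate $K$-invariant bilinear form.
\end{lemma}

\noindent{\it Proof}: The subgroup $K'=Kz(\Gm)$ is closed and normal in $A$.
Since $\iota(z(-1))=-1$, the formula $\kappa z(t)\mapsto t\,\iota(\kappa)$
defines a representation of $K'$ on $B$ by left multiplication. Let $J$ be
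the space of regular maps $f:A\to B$ such that
$$f(\kappa z(t)a)=t\,\iota(\kappa)f(a).$$
These are the sections of the associated vector bundle on $K'\backslash A$.
This variety is affine because $K'$ is normal, so there is $f_0\in J$ with
$f_0(1)=1$.

The group $A$ acts on $J$ by right translation, with weight 1, and $B$ acts on
$J$ by $(bf)(a)=(a\cdot b)f(a)$. For $\kappa\in K$ we have
$$f(a\kappa)=\iota(a\kappa a^{-1})f(a)=(\iota(\kappa)f)(a),$$
so $\kappa$ acts as $\iota(\kappa)$. The $A$-submodule $J_0$ generated by
$f_0$ is finite-dimensional, and it is $B$-invariant since $\iota(K)$ spans
$B$. The map $f\mapsto f(1)$ from $J_0$ to $B$ is $B$-linear and surjective,
and hence splits over $B$.

Put $V'=V_0\oplus J_0$ and $V_1=(V')^m\oplus((V')^*\otimes U)$. This module has
weight 1, and it is compatible, with $b$ acting on $(V')^*$ as the transpose
of $b^*$. As a $K$-module it is the sum of $(V')^m$ and its dual, so it has a
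form of the required kind. \qed

\medskip
Let $L=\rho(A)\cong A/K$. It is an algebraic subgroup of $GL(U)$ containing
the scalars. An $L$-module need not embed in a $GL(U)$-module, but it does
after a twist; the exterior power argument below is classical (cf.\
\cite{BHM}). We also use Chevalley's theorem that a closed subgroup of an
algebraic group is the stabilizer of a line in some representation
\cite[5.1]{Bo}.

\begin{lemma}\label{lem:twist}
Let $M\neq0$ be an $L$-module of degree $\delta$. There exist an $L$-module
$D\neq0$ of degree $0$, a $GL(U)$-module $T$ of degree $\delta$, and an
embedding of $L$-modules $M\otimes D\otimes(k\oplus D)\to T$ such that the
stabilizer in $GL(U)$ of its image is $L$.
\end{lemma}

\noindent{\it Proof}: The module $M$ embeds in a sum of copies of the
coordinate ring of $L$, which is a quotient of that of $GL(U)$. So
$M=T'/T''$, where $T''\subset T'$ are $L$-submodules of a $GL(U)$-module
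$T_1$. As $L$ contains the scalars, we may assume that $T_1$ has degree
$\delta$. If $s=\dim T''$, exterior multiplication embeds
$M\otimes\wedge^sT''$ in $\wedge^{s+1}T_1$.

Let $\ell$ be a line with stabilizer $L$ in a $GL(U)$-module $T_2$. We may
again assume that $T_2$ has a degree. Choose a tensor power $T_3$ of $U$ or of
$U^*$ such that $T_4=\wedge^sT_1\otimes T_2\otimes T_3$ has degree $0$, and put
$D=\wedge^sT''\otimes\ell\otimes T_3\subset T_4$. Then
$M\otimes D\otimes(k\oplus D)\cong\ell\otimes M'$, where
$$M'=(M\otimes\wedge^sT'')\otimes T_3\otimes(k\oplus D)\ \subset\
T_5=\wedge^{s+1}T_1\otimes T_3\otimes(k\oplus T_4).$$
The module $T=T_2\otimes T_5$ has degree $\delta$. Since $M'\neq0$, an element
of $GL(U)$ preserving $\ell\otimes M'$ preserves $\ell$, and so belongs to
$L$. \qed

\begin{theorem}\label{thm}
Let $U$ be a vector space of dimension at least $3$ over a field $k$ of
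characteristic zero, and let $(A,z,\rho)$ be a triple on $U$. The following
are equivalent.
\begin{itemize}
\item[{\rm(i)}] There exist a 2-step nilpotent Lie algebra $V\oplus U$ over
$k$, with bracket $\beta$ and commutator subalgebra $U$, and an isomorphism
$A\to A(\beta)$ carrying $z$ to $z_\beta$ and $\rho$ to $\rho_\beta$.
\item[{\rm(ii)}] The triple is admissible.
\end{itemize}
When these hold, the Lie algebra can be chosen so that $U$ is its center,
$\dim V$ is as large as we please, and any given compatible $A$-module $V_0$
of weight $1$ is a direct summand of $V$.
\end{theorem}

\noindent{\it Proof}: Proposition~\ref{prop:nec} shows that (i) implies (ii).
Assume (ii). Take $V_1$ as in Lemma~\ref{lem:module}, and put
$X=P_1^*\otimes V_1$, where $A$ acts on $P_1^*$ through $\rho$. This is a
compatible module of weight $1-2\delta_1$. It has $B$ as a direct summand over
$B$, and it carries a nondegenerate $K$-invariant form $\theta$. Since
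$\iota(K)$ spans $B$, we have $\theta(bx,x')=\theta(x,b^*x')$ for all
$b\in B$.

Let $\pi:X\otimes X\to M$ be the largest quotient on which $K$ acts trivially.
Then $M$ is an $L$-module of degree $1-2\delta_1$, and $M\neq0$ because
$\theta$ factors through it. Choose $D$ and $T$ by Lemma~\ref{lem:twist}, and
let $e\mapsto\bar e$ be the projection of $k\oplus D$ onto $D$. Put
$F=X\otimes(k\oplus D)$, and define
$$\eta:F\otimes F\to M\otimes D\otimes(k\oplus D)\subset T,\qquad
(x\otimes e)\otimes(x'\otimes e')\mapsto
\pi(x\otimes x')\otimes\bar e\otimes e'.$$
This map is $A$-equivariant, so the actions on $U$ and $F$ give a homomorphism
$A\to S(\eta)$. It is injective because $K$ acts faithfully on $F$.

To prove surjectivity let $(g,h)\in S(\eta)$. Then $g$ preserves the image of
$\eta$, which is $M\otimes D\otimes(k\oplus D)$, and so $g\in L$. Multiplying
by an element of $A$ we may assume that $g=1$. We must show that $h$ comes
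from $K$.

We work over $\bar k$. A basis of $D$ identifies the $B$-module $F$ with
$X^{r+1}$, where $r=\dim D\geq1$. Write $w=(w_0,w_1,\dots,w_r)$ for $w\in F$,
with $w_0$ the component in $X\otimes k$. For $\varphi\in\End_B(X)$ the form
$\theta(x,\varphi x')$ is $K$-invariant and hence factors through $M$.
Therefore each form $(u,w)\mapsto\theta(u_1,\varphi w_l)$ on $F$,
$0\leq l\leq r$, factors through $\eta$ and is preserved by $h$. Taking sums,
we get
\begin{equation}\label{eq:theta}
\theta((hu)_1,\psi(hw))=\theta(u_1,\psi(w))
\quad\hbox{for all }\psi\in\Hom_B(F,X),\ u,w\in F.
\end{equation}
As $u\mapsto(hu)_1$ is surjective and $\theta$ is nondegenerate, $h$ preserves
the kernel of every such $\psi$. We apply this to three kinds of maps.
The maps $\psi(w)=w_l$ show that $h$ preserves each of the $r+1$ summands. The
maps $\psi(w)=w_l-w_0$ show that it acts on all of them by the same
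$h_0\in GL(X)$. The maps $\psi(w)=w_1-\varphi w_0$ show that $h_0$ commutes
with $\End_B(X)$.

Write $X=Bx_0\oplus X_0$ over $B$, with $Bx_0$ free on $x_0$. Since $h_0$
commutes with the projection onto $Bx_0$, we have $h_0x_0=bx_0$ for some
$b\in B$. Any $x\in X$ equals $\varphi x_0$ for some $\varphi\in\End_B(X)$,
and so $h_0x=\varphi(bx_0)=bx$. By (\ref{eq:theta}) the form $\theta$ is
preserved by $b$, which gives $b^*b=1$. Thus $b=\iota(\kappa)$ for some
$\kappa\in K$, and $h$ is the action of $\kappa$. This proves that
$A\cong S(\eta)$.

The element $z(t)$ corresponds to $(t^2,t^{1-2\delta_1})$. So
Proposition~\ref{prop:encode} gives (i), with $\beta$ nondegenerate. In the
sequence of $A$-modules
$$V_0,\qquad P_1\otimes P_1^*\otimes V_0,\qquad P_1\otimes F,\qquad V$$
each is a direct summand of the next. Finally, $\dim V$ can be made
arbitrarily large by adding to $V_0$ copies of a nonzero compatible module of
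weight 1, which exists by Lemma~\ref{lem:module}. \qed

\begin{corollary}\label{cor:H}
Let $\dim U\geq3$, let $H$ be an algebraic subgroup of $GL(U)$ containing no
scalar other than $1$ over $\bar k$, and let $V_0$ be any $H$-module. There is
a nondegenerate $\beta:V\times V\to U$ such that $A(\beta)=\Gm\times H$, where
$\Gm$ is the group of scalars, $(t,h)$ acts on $U$ as $t^2h$, and $V_0$ is a
direct summand of the $H$-module $V$. If $k=\R$, the corresponding simply
connected Lie group $G$ has center $U$ and
$${\cal A}(G)=Z\times H(\R),\qquad \Aut(G)=(Z\times H(\R))\ltimes\Psi.$$
Moreover $G$ can be chosen so that $\Aut(G)$ has no dense orbit on it.
\end{corollary}

\noindent{\it Proof}: Take $A=\Gm\times H$, $z(t)=(t,1)$ and
$\rho(t,h)=t^2h$, and let $\Gm$ act on $V_0$ with weight 1. Then
$K=\{z(\pm1)\}$, so Theorem~\ref{thm} and (\ref{eq:aut}) apply. If
$\dim V>\dim A$, each orbit of ${\cal A}(G)$ lies in a proper algebraic subset
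of $V$. A dense orbit in $G$ would project to a dense orbit in $V$, so there
is none. \qed

\medskip
Every algebraic group $H$ is covered by this corollary: one may take
$U=U_0\oplus k^3$, where $U_0$ is a faithful module and $H$ acts trivially on
$k^3$.

\begin{corollary}\label{cor:abstract}
An algebraic group $A$ is isomorphic to $A(\beta)$ for some 2-step nilpotent
Lie algebra over $k$ if and only if its center contains a subgroup isomorphic
over $k$ to $\Gm$.
\end{corollary}

\noindent{\it Proof}: The scalars show that the condition is necessary.
Conversely let $z$ embed $\Gm$ in the center of $A$. Restriction of regular
functions from $A$ to $z(\Gm)$ is surjective, so $A$ has a nonzero module $X$
of weight 1. Let $X'$ be a faithful module for $A/z(\Gm)$, and let $\rho$ be
the action on $U=X\otimes X\otimes(X'\oplus k^3)$. An element of $\ker\rho$
acts trivially on $X\otimes X$, and hence on $X'$. So
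$\ker\rho=\{z(\pm1)\}$, and the triple is admissible. \qed

\begin{corollary}\label{cor:center}
Let $\dim U\geq3$ and let $L$ be any algebraic subgroup of $GL(U)$ containing
the scalars. There is a 2-step nilpotent Lie algebra over $k$, with center and
commutator subalgebra $U$, whose automorphisms induce on $U$ precisely the
group $L(k)$.
\end{corollary}

\noindent{\it Proof}: Take $A=\Gm\times L$ and $z(t)=(t,t^2)$, and let $\rho$
be the projection onto $L$. Then $K=\Gm$. The triple is admissible: take
$B=k\times k$, with the involution exchanging the factors, the trivial action
of $A$, and $\iota(t)=(t,t^{-1})$. Clearly $\rho(A(k))=L(k)$. \qed

\begin{remark}\label{rem:opt}
{\rm Theorem~\ref{thm} and Corollary~\ref{cor:H} fail for $\dim U\leq2$, already
for $A=\Gm$. Indeed the Lie algebra of $\ker\rho_\beta$ is the kernel of a
linear map $\End(V)\to\Hom(\wedge^2V,U)$, and so has dimension at least
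$\dim V$ when $\dim U\leq2$. Also, one cannot prescribe the whole of the module
$V$ in place of a summand. For instance $SO(5)$ acts irreducibly on
$\wedge^2\,\R^5$. So if $V=\R^5$ and ${\cal A}(G)$ contains $SO(5)$, then $G$ is
free 2-step nilpotent and ${\cal A}(G)=GL(V)$.}
\end{remark}

\section{3-step nilpotent Lie groups}\label{3step}

Let $H$ be any algebraic group over $k$. To remove the scalars we arrange that
certain central elements are both single and double commutators, a device
taken from \cite[\S\,4]{D}.

By Corollary~\ref{cor:H} there is a nondegenerate $\beta:V\times V\to U$ with
$A(\beta)=\Gm\times H$ and $\ker\rho_\beta=\{\pm1\}$, such that $V$ has a
direct summand of dimension $m+3$ on which $H$ acts trivially. The
$H$-invariant alternating forms on $V$ then make up a space of dimension at
least $m+2$. Choose two of them, $\omega_1$ and $\omega_2$, which are linearly
independent modulo the $m$ coordinate forms of $\beta$. Choose also a nonzero
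$H$-invariant linear form $\xi$ on $V$.

Let ${\cal N}=V\oplus U\oplus\langle a,b,c,p,q\rangle$, where $a,b,c,p,q$ are
new basis vectors. For $v,w\in V$ we put
$$[v,w]=\beta(v,w)+\omega_1(v,w)p+\omega_2(v,w)q,\qquad [v,a]=\xi(v)q,$$
$$[a,b]=c,\qquad[a,c]=p,\qquad[b,c]=q.$$
The remaining brackets are zero or are given by antisymmetry. In a basis
adapted to the decomposition, any double bracket of three distinct basis
vectors vanishes, so the Jacobi identity holds. By the choice of $\omega_1$
and $\omega_2$, the span of $[V,V]$ is $U\oplus\langle p,q\rangle$, which is
also the center of $\cal N$. We have
$[{\cal N},{\cal N}]=U\oplus\langle c,p,q\rangle$ and
$[{\cal N},[{\cal N},{\cal N}]]=\langle p,q\rangle$, so $\cal N$ is 3-step
nilpotent. The group $H$ acts on $\cal N$ by automorphisms fixing $a,b,c,p,q$.

\begin{corollary}\label{cor:3}
The algebraic group induced by $\Aut({\cal N})$ on
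${\cal N}/[{\cal N},{\cal N}]$ is $H$. If $k=\R$ and $N$ is the simply
connected Lie group of $\cal N$, then
$${\cal A}(N)=H(\R),\qquad\Aut(N)=H(\R)\ltimes(\Inn(N)\,\Psi),$$
where $\Inn(N)$ and $\Psi$ are the groups of inner and shear automorphisms.
\end{corollary}

\noindent{\it Proof}: We first note that, over $\bar k$, we have
$\dim\beta(v,V)\geq2$ for all $v\neq0$. Otherwise $\beta(v,w)=\nu(w)u$ for some
$u\neq 0$ and some nonzero linear form $\nu$ with $\nu(v)=0$. Then
$w\mapsto w+\nu(w)v$ would be a nontrivial unipotent element of
$\ker\rho_\beta=\{\pm1\}$.

Let $\tau$ be an automorphism of $\cal N$, and let $\bar\tau$ be the induced
map on ${\cal N}/[{\cal N},{\cal N}]=V\oplus V'$, where
$V'=\langle a,b\rangle$. The characteristic quotient
${\cal N}/\langle p,q\rangle$ is the direct sum of the Lie algebra of $\beta$
and the Heisenberg algebra $\langle a,b,c\rangle$. In this quotient the adjoint
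map of an element of $V\oplus V'$ has rank at most 1 exactly when the element
lies in $V'$. Also, $V$ is the set of elements of $V\oplus V'$ commuting there
with $V'$. Hence $\bar\tau$ preserves $V'$ and $V$, and its restriction to $V$
belongs to $A(\beta)$.

Composing $\tau$ with an element of $H$, we may assume that this restriction is
a scalar $t$. Let $g$ be the restriction of $\bar\tau$ to $V'$. Modulo the
center,
$$\tau(v)\equiv tv+\lambda(v)c,\quad\tau(a)\equiv ga+\alpha c,\quad
\tau(b)\equiv gb+\alpha'c,\quad\tau(c)\equiv(\det g)c,$$
for a linear form $\lambda$ on $V$ and scalars $\alpha,\alpha'$. Since $c$
commutes with $V$, the map $\tau$ acts as $t^2$ on $[V,V]$, and in particular
on $\langle p,q\rangle$. On the other hand $x\mapsto[x,c]$ is an isomorphism of
$V'$ onto $\langle p,q\rangle$, and $\tau([x,c])=(\det g)[gx,c]$. So $g$ is a
scalar $s$, with $s^3=t^2$.

Applying $\tau$ to $[v,b]=0$ gives $s\lambda(v)q=0$, so $\lambda=0$. Applying it
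to $[v,a]=\xi(v)q$ then gives $ts=t^2$. Therefore $s=t=1$, which proves the
first assertion.

The inner automorphism $\exp{\rm ad}\,(\alpha'a-\alpha b)$ now agrees with
$\tau$ modulo the center, so the two differ by a shear. For $k=\R$ and real
$\tau$ all the elements used are real. The product is semidirect because inner
and shear automorphisms act trivially on $V\oplus V'$, while $H$ acts
faithfully. \qed

\medskip
By Corollary~\ref{cor:abstract}, three is the least possible number of steps
whenever the center of $H$ does not contain $\Gm$. This applies for example to
all finite, semisimple or unipotent groups.

\section{Quotients by discrete central subgroups}\label{nsc}

The scalars can also be reduced to $\pm1$ by giving up simple connectedness.
For trivial $H$, part~(i) below corresponds to \cite[Corollary~5.2]{D}. For an
algebraic subgroup $H$ of $GL_r$ we write $H(\Z)=H(\R)\cap GL(r,\Z)$.

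\begin{corollary}\label{cor:q}
Let $H$ be an algebraic subgroup of $GL_r$ defined over $\R$. There exist
locally isomorphic connected 2-step nilpotent Lie groups $G'$ and $G''$ such
that, with $\Psi$ the group of shears of their universal covering group,
\begin{itemize}
\item[{\rm(i)}] $G'$ has infinite cyclic fundamental group, and
$\Aut(G')=(\{\pm1\}\times H(\R))\ltimes\Psi$;
\item[{\rm(ii)}] the center of $G''$ is a torus, and
$\Aut(G'')=(\{\pm1\}\times H(\Z))\ltimes\Psi$. In particular the group of
connected components of $\Aut(G'')$ is $\{\pm1\}\times H(\Z)$.
\end{itemize}
\end{corollary}

\noindent{\it Proof}: Let $G$ be given by Corollary~\ref{cor:H} for
$U=\R^r\oplus\R^3$, with $H$ acting trivially on $\R^3$. For a discrete
subgroup $\Theta$ of the center $U$, the group $\Aut(G/\Theta)$ is the
stabilizer of $\Theta$ in $\Aut(G)$. It is therefore the semidirect product of
$\{(t,h)\mid t^2h\Theta=\Theta\}$ with $\Psi$. For (i) let $\Theta$ be generated
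by a nonzero vector of $\R^3$; the condition on $(t,h)$ is then $t^2=1$. For
(ii) let $\Theta=\Z^r\oplus\Z^3$. The second summand forces $t^2=1$, and the
first then gives $h\in H(\Z)$. \qed

\section{Compact nilmanifolds}

Since Theorem~\ref{thm} holds over $\Q$, it yields groups with lattices.
Dani \cite[Corollary~6.1]{D} obtained 2-step nilmanifolds with no ergodic
automorphism. The following shows that this can happen with any arithmetic
group $H(\Z)$ acting, and determines the whole automorphism group. Arithmetic
groups are also realized in \cite{BG}, with the number of steps depending on
the group.

\begin{corollary}\label{cor:lattice}
Let $H$ be an algebraic subgroup of $GL_r$ defined over $\Q$. There exist a
simply connected 2-step nilpotent Lie group $G$ and a lattice $\Gamma$ in $G$,
with center $\Z^{r+3}$, such that
$$\Aut(\Gamma)=(\{\pm1\}\times H(\Z))\ltimes\Hom(\Gamma,\Z^{r+3}),$$
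and no automorphism of $G/\Gamma$ is Anosov or ergodic.
\end{corollary}

\noindent{\it Proof}: Apply Corollary~\ref{cor:H} over $\Q$, with
$U=\Q^r\oplus\Q^3$ and with $V_0$ the trivial one-dimensional module. Put
$U_\Z=\Z^{r+3}$. An arithmetic group preserves a lattice in every
representation defined over $\Q$; see \cite[\S\,7]{Bo2}. Let $V_\Z\subset V$ be
an $H(\Z)$-invariant lattice, scaled so that
$\beta(V_\Z,V_\Z)\subset2U_\Z$. The group $G$ is $V_\R\times U_\R$ with the
product
$$(v,u)(v',u')=(v+v',\,u+u'+\tfrac12\beta(v,v')),$$
and $\Gamma=V_\Z\times U_\Z$ is a lattice in it, with center $U_\Z$.

By Malcev's theorem every automorphism of $\Gamma$ extends uniquely to $G$; see
\cite[Ch.~II]{R}. It preserves $U_\Z$, so as in Corollary~\ref{cor:q} its image
in ${\cal A}(G)$ lies in $\{\pm1\}\times H(\Z)$. Conversely this group preserves
$\Gamma$. The shears preserving $\Gamma$ form the group
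$\Hom(V_\Z,U_\Z)=\Hom(\Gamma,U_\Z)$. This proves the formula.

Each automorphism acts as $\pm1$ on the line $V_0\subset V$, so it is not
Anosov. For the same reason it induces a nonergodic automorphism of the torus
$V_\R/V_\Z$, and hence it is not ergodic on $G/\Gamma$. \qed

\end{document}
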